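# The exact threshold for computing canonical graph-decompositions from local separations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobs, Knappe and Kurkofka showed that the tangle structure of order at most $k$ of the $r$-local cover of a finite graph $G$ can be computed inside $G$ if $(k-1)r<\Delta_r(G)$, where $\Delta_r(G)$ is the displacement of the cover. We obtain the same conclusions under the weaker hypothesis $k\lfloor r/2\rfloor<\Delta_r(G)$, with running time $|G|^{O(k)}$. This hypothesis is optimal for every pair $(r,k)$ with $r\ge3$. Either it holds for all graphs, or replacing $<$ by $\le$ makes the theorem false and the computational problem unsolvable.

## 1. Introduction

Throughout, $G$ is a finite connected simple graph with $n$ vertices, $r\ge3$ and $k\ge1$ are integers, and
$$h=\lfloor r/2\rfloor .$$

For a connected graph $F$, let $\pi_1^m(F)$ be the normal subgroup of $\pi_1(F)$ generated by the cycles of length at most $m$. The *$r$-local covering* $p\colon G_r\to G$ is the covering associated with $\pi_1^r(G)$. Let $\Gamma$ be its deck group. The *displacement* $\Delta_r(G)$ is the least distance between distinct lifts of a vertex, or $\infty$ if $G_r=G$. Always $\Delta_r(G)>r$ [JKK, Lemma 5.1]. (For $r\le2$ the cover is a tree, and [JKK] already covers every $k$.)

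A *tangle tree-decomposition of scope $k$* is a tree-decomposition with the following property. Whenever two tangles are distinguished by a separation of order at most $k$, some edge of the tree induces a separation of minimum order distinguishing them.

Suppose $\Gamma$ acts on a tree-decomposition $(T,(V_z))$ of $G_r$. Its *folding* has decomposition graph $T/\Gamma$ and parts $p(G_r[V_z])$. It is a graph-decomposition of $G$ [DJKK, Lemma 3.9]. A decomposition is *canonical* if the automorphism group of the decomposed graph acts on it.

### Previous results

Diestel, Jacobs, Knappe and Kurkofka [DJKK] defined a canonical graph-decomposition $\mathcal D_r(G)$ by folding a tangle tree-decomposition of $G_r$. Since $G_r$ is usually infinite, this gives no algorithm. Carmesin [C] developed a finite theory of local separators of order at most $2$, and Carmesin and Frenkel [CF] made it efficient. For tangles of a finite graph itself, Grohe and Schweitzer [GS] compute a canonical tree-decomposition in polynomial time for each fixed order.

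For local separations of general order, the best result I know of is that of Jacobs, Knappe and Kurkofka [JKK, Theorems 1 and 2]. Assuming
$$(k-1)r<\Delta_r(G),$$
they construct a graph-decomposition with properties (i)–(iii) below. They show that it is computable, without a bound on the running time.

### New results

Local separations and local bottlenecks are those of [JKK]. They are recalled in Section 6.

**Theorem A.** *Suppose that $k\lfloor r/2\rfloor<\Delta_r(G)$. There is a graph-decomposition $\mathcal L^k_r(G)$ of $G$, determined by $G,r,k$, with the following properties.*

(i) *It is canonical. The edges of its decomposition graph are tight $r$-local separations of order at most $k$, and every $r$-local bottleneck of order at most $k$ contains one of them.*

(ii) *It is the folding of a canonical tangle tree-decomposition of $G_r$ of scope $k$, all of whose separations are tight and of order at most $k$.*

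(iii) *It refines $\mathcal L^\ell_r(G)$ for all $\ell\le k$.*

(iv) *It can be computed from $G,r,k$ in time $n^{O(k)}$, with an absolute implied constant.*

As $\Delta_r(G)/r$ grows, the range of $k$ is asymptotically at least twice that of [JKK], and three times as large for $r=3$. We use a different selection rule from [JKK], so the two decompositions need not coincide.

If $k\lfloor r/2\rfloor\le r$, the hypothesis holds for every graph. In all other cases it cannot be weakened even by one. An *$(r,k)$-folding* of $G$ is the folding of any $\Gamma$-invariant tangle tree-decomposition of $G_r$ of scope $k$ whose separators are finite.

**Theorem B.** *Fix $r\ge3$ and $k$ with $k\lfloor r/2\rfloor>r$.*

(a) *There is a graph $G$ with $\Delta_r(G)=k\lfloor r/2\rfloor$ for which no graph-decomposition satisfies both (i) and (ii).*

(b) *No algorithm outputs an $(r,k)$-folding of every input $G$ with $\Delta_r(G)\ge k\lfloor r/2\rfloor$.*

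**Corollary C.** *Fix $r\ge3$ and $k$. An algorithm that outputs an $(r,k)$-folding of every finite connected graph exists if and only if $k\le2$ or $(r,k)=(3,3)$. Neither $G\mapsto\mathcal D_r(G)$ nor $G\mapsto\Delta_r(G)$ is computable.*

The introduction of [JKK] announces, citing other work, that the displacement is computable. By Corollary C this cannot hold for all finite connected graphs. The proofs in [JKK] do not use that announcement.

### Method

The construction of [JKK] selects separations that cross few others. Counting crossings requires lifting two separators together, which involves closed walks of length up to $(k-1)r$. We instead select the separations of least *effective conductance*. This quantity depends on one separator only, and the maximum principle makes it strictly submodular on crossing pairs.

Minimising an area or an energy to obtain disjoint or nested objects is familiar from Jaco and Rubinstein [JR], and from Gromov's proof of Stallings' theorem [K]. The uncrossing scheme follows [DK, CK].

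## 2. Preliminaries

Write $\tilde G=G_r$, $V=V(\tilde G)$ and $\Delta=\Delta_r(G)$. The group $\Gamma$ acts freely on $V$ and transitively on each fibre. Closed walks of length less than $\Delta$ lift to closed walks.

A cycle is *short* if its length is at most $r$. Short cycles lift to short cycles, so $\pi_1^r(\tilde G)=\pi_1(\tilde G)$. In particular:

> **(P)** If every short cycle of $\tilde G$ has an even number of edges in a set $E$, then every closed walk traverses $E$ an even number of times.

For a graph $F$, let $F^h$ join any two distinct vertices at distance at most $h$ in $F$. A set $Y$ is *$h$-connected* if $F^h[Y]$ is connected. Two vertices on a closed walk of length at most $r$ have distance at most $h$.

**Separations.** A *separation* of $\tilde G$ is a function $s\colon V\to\{-1,0,1\}$ such that no edge joins a positive vertex to a negative one, and the *separator* $X(s)=s^{-1}(0)$ is finite. It encodes the usual separation $(\{s\ge0\},\{s\le0\})$. Its *order* is $|s|=|X(s)|$. Pointwise minima and maxima of separations are separations, and
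$$|s\wedge t|+|s\vee t|=|s|+|t|.\tag{1}$$
Separations $s,t$ are *nested* if $\pm s\le\pm t$ for some choice of signs. A component $K$ of $\tilde G-X$ is *tight* if $N(K)=X$. A separation, and its separator, are *tight* if there is both a positive and a negative tight component.

**Tri-stars.** A *tri-star* is a triple $(s_1,s_2,s_3)$ of separations whose values at each vertex are a permutation of $(1,-1,-1)$, $(0,0,-1)$ or $(0,0,0)$; compare [JKK, Lemma 7.1]. We write
$$U_i=s_i^{-1}(1),\qquad X_i=X(s_i),\qquad W=X_1\cup X_2\cup X_3,\qquad Z=X_1\cap X_2\cap X_3 .$$
We call $W$ the *support*. Put $X_{ab}=(X_a\cap X_b)\setminus Z$ and $Q=X_{23}=W\setminus X_1$.

Equivalently, a tri-star is given by finite sets $X_1,X_2,X_3$ that cover their union $W$ at least twice, together with a partition of $V\setminus W$ into possibly empty sets $U_i$ with $N(U_i)\subseteq X_i$. Any two vertices of $W$ lie in a common $X_i$.

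A *$j$-tri-star* is one in which $s_1$ is tight of order $j$ and $|s_2|,|s_3|\le j$. Then
$$|Q|\le|X_{12}|,\qquad |Q|\le|X_{13}|,\qquad |W|\le 3j/2.\tag{2}$$
It is *relevant* if, for all $q\in Q$ and $i\in\{2,3\}$, either $q$ has a neighbour in $X_{1i}$, or some component of $\tilde G[U_i]$ is adjacent both to $q$ and to $X_1$.

**Bottlenecks.** Let $\beta=-\beta$ be a set of tight separations of order $j$. It *respects* a $j$-tri-star if $s_1\in\beta$ implies $s_2\in\beta$ or $s_3\in\beta$. It is a *$j$-bottleneck* if it is nonempty and respects all relevant $j$-tri-stars.

We use two known facts.

> **(T1)** The separations of minimum order distinguishing two given distinguishable tangles form a bottleneck [JKK, Example 3.4].
>
> **(T2)** A set $\mathcal N=-\mathcal N$ of pairwise nested tight separations of bounded order in a connected locally finite graph defines a tree-decomposition. The oriented edges of the tree correspond to the elements of $\mathcal N$ by an order isomorphism. Automorphisms preserving $\mathcal N$ act on the decomposition [JKK, Lemmas 2.4 and 2.5].

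Let $\partial Y$ be the set of edges with exactly one end in $Y$. A *$Y$-walk* is a nontrivial walk with both ends, but no inner vertex, in $Y$. For $e,f\in\partial Y$, write $e\approx f$ if they are the first and last edges of a $Y$-walk that extends to a closed walk of length at most $r$. The next lemma adapts the parity arguments of [JKK, §4.1].

**Lemma 1.**

(a) *Tight separators and supports of relevant $j$-tri-stars are $h$-connected.*

(b) *Let $Y\subseteq V$ be nonempty and $h$-connected. The equivalence classes generated by $\approx$ are the edge sets $E(K,Y)$, where $K$ ranges over the components of $\tilde G-Y$. Each $N(K)$ is $h$-connected.*

*Proof.* (a) Suppose that $Y$ splits into nonempty sets $Y',Y''$ at distance greater than $h$. Let $K$ be a component of $\tilde G-Y$. A short cycle meeting $Y'$ avoids $Y''$, so it has the same edges in $E(K,Y')$ as in the cut $E(K,Y)$. By (P), every closed walk traverses $E(K,Y')$ evenly.

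If $Y$ is a tight separator, join a vertex of $Y'$ to a vertex of $Y''$ through each of two tight components. The resulting cycle is a contradiction.

If $Y$ is the support of a relevant tri-star, we may therefore assume $X_1\subseteq Y''$. A vertex $q\in Y'$ has no neighbour in $X_1$. By relevance, there are paths from $q$ to $X_1$ through components $K\subseteq U_2$ and $K'\subseteq U_3$. Closing them up through a tight component in $U_1$ gives a closed walk that traverses $E(K,Y')$ once, a contradiction.

(b) A class $E$ is contained in some $E(K,Y)$. Call a walk *even* if it traverses $E$ an even number of times. Every $Y$-walk that extends to a closed walk of length at most $r$ is even. Hence short cycles are even, as are paths of length at most $h$ with both ends in $Y$.

By (P), all closed walks are even. By $h$-connectedness, any two vertices of $Y$ are joined by an even walk. Thus all $Y$-walks are even. Any $e\in E$ and $f\in E(K,Y)$ are the first and last edges of a $Y$-walk, so $f\in E$.

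Finally, if $e\approx f$, then their ends in $Y$ have distance at most $h$. So $N(K)$ is $h$-connected. ∎

## 3. Reduced tri-stars

The support of a $k$-tri-star can have $3k/2$ vertices, too many for our hypothesis to guarantee directly that it projects injectively. We show that only supports of small diameter matter.

Call a $j$-tri-star *reduced* if it is relevant and either $Q=\emptyset$ or both $X_2$ and $X_3$ are $h$-connected. Any two vertices of its support lie in a common $h$-connected set of size at most $j$. They therefore have distance at most $(j-1)h$.

**Lemma 2.** *If a set $\beta=-\beta$ of tight separations of order $j$ respects all reduced $j$-tri-stars, then it respects all $j$-tri-stars.*

*Proof.* Suppose not. Among the $j$-tri-stars with $s_1\in\beta$ and $s_2,s_3\notin\beta$, choose one minimising
$$\mu=|s_1|+|s_2|+|s_3|=2|W|+|Z|.$$
We show that it is reduced.

Suppose first that relevance fails for $q\in Q$ and, say, $i=2$. Then $q$ has no neighbour in $X_{12}$, and the components of $\tilde G[U_2]$ adjacent to $q$ have all their neighbours in $Q$. Move $q$ and these components into $U_3$. This gives a tri-star with the same $s_1$ and with separators $X_1$, $X_2-q$, $X_3-q$. Its last two members have order less than $j$, so they are not in $\beta$. This contradicts minimality.

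The tri-star is thus relevant. Suppose that $Q\neq\emptyset$ and that, say, $X_2$ splits into nonempty sets $X',X''$ at distance greater than $h$. By Lemma 1 applied to $W$, every component of $\tilde G[U_2]$ has its neighbourhood in $X'$ or in $X''$. Split $U_2=U'\sqcup U''$ accordingly. Let $Q',R',Z'$ be the intersections of $X'$ with $Q,X_{12},Z$, and define $Q'',R'',Z''$ similarly.

We may assume that $Q'\ne\emptyset$ and $|Q''|\le|R''|$. Indeed, first name the sets so that $Q'\neq\emptyset$. If $|Q''|>|R''|$, then $Q''\ne\emptyset$, and (2) gives $|Q'|<|R'|$, so we can swap the names.

Define $t',t'',m$ by the following table.

| | $U_1$ | $U''$ | $R''$ | $Q''$ | $Z''$ | $X_{13}$ | $Z'$ | $R'$ | $Q'$ | $U'$ | $U_3$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $s_1$ | + | − | 0 | − | 0 | 0 | 0 | 0 | − | − | − |
| $t''$ | − | + | 0 | 0 | 0 | − | − | − | − | − | − |
| $m$ | + | + | + | 0 | 0 | 0 | 0 | 0 | − | − | − |
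| $t'$ | − | − | − | − | − | − | 0 | 0 | 0 | + | − |
| $s_3$ | − | − | − | 0 | 0 | 0 | 0 | − | 0 | − | + |

Both $t'$ and $t''$ are separations of order less than $j$, so neither is in $\beta$. No edge joins $U_1\cup U''\cup R''$ to $Q'\cup U'\cup U_3$. Hence $m$ is a separation, of order $j-|R''|+|Q''|\le j$. The table shows that $(s_1,t'',-m)$ and $(m,t',s_3)$ are tri-stars.

The first has support $W\setminus Q'$ and triple intersection $Z''$, so it has smaller $\mu$. Hence $m\in\beta$, and in particular $m$ is tight of order $j$. The second is then a $j$-tri-star, with smaller $\mu$ because $|t'|<|s_2|$. Hence $s_3\in\beta$, a contradiction. ∎

In particular, a $j$-bottleneck respects every $j$-tri-star.

## 4. Conductance

For $f\colon V\to\mathbb R$, let
$$\mathcal E(f)=\sum_{uv\in E(\tilde G^h)}(f(u)-f(v))^2 .$$
The *conductance* of a separation $s$ is
$$\kappa(s)=\min\{\mathcal E(f): f=s\text{ on }V\setminus X(s)\}.$$
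Only the finitely many edges near $X(s)$ contribute. Clearly $\kappa(-s)=\kappa(s)$, and $\kappa$ is invariant under automorphisms.

Since $\tilde G$ is connected, the minimiser $f_s$ is unique, unless $s\equiv0$, in which case we take $f_s=0$. It is *harmonic* on $X(s)$: its value at each such vertex is the average over the neighbours in $\tilde G^h$. Truncation shows that $|f_s|\le1$. If $s$ is tight, each vertex of $X(s)$ has neighbours of value $1$ and $-1$, so
$$X(s)=\{v:|f_s(v)|<1\}.\tag{3}$$

**Lemma 3.** *For all separations $s,t$,*
$$\kappa(s\wedge t)+\kappa(s\vee t)\le\kappa(s)+\kappa(t).$$
*Suppose that $s,t$ are distinct and tight and that equality holds. Then $s,t$ are nested, $f_s\wedge f_t=f_{s\wedge t}$, and $f_s(v)\ne f_t(v)$ for all $v\in X(s)\cup X(t)$.*

*Proof.* Put $f=f_s$, $g=f_t$, $d=f-g$, $X=X(s)$ and $Y=X(t)$. The functions $f\wedge g$ and $f\vee g$ are admissible in the definitions of $\kappa(s\wedge t)$ and $\kappa(s\vee t)$. The contribution of an edge $uv$ to
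$$\mathcal E(f)+\mathcal E(g)-\mathcal E(f\wedge g)-\mathcal E(f\vee g)$$
is $\max\{0,-2d(u)d(v)\}$. This proves the inequality.

Now assume the further hypotheses. Then $f\wedge g=f_{s\wedge t}$, and
$$\text{no edge of $\tilde G^h$ joins $\{d>0\}$ to $\{d<0\}$.}\tag{4}$$

Suppose that $d(x)=0$ for some $x\in X\cup Y$. By (3), $x\in X\cap Y$. So $f$, $g$ and $f\wedge g$ are harmonic at $x$, and hence so is $|d|=f+g-2(f\wedge g)$. It follows that $d$ vanishes at all $\tilde G^h$-neighbours of $x$.

The sets $X$ and $Y$ are $h$-connected and meet. Repeating the argument shows that $d$ vanishes on $X\cup Y$ and on all its neighbours. Thus $X=Y$, and $s,t$ agree on every component of $\tilde G-X$. This contradicts $s\ne t$.

So $d$ has no zero on $X\cup Y$. By (4), it has constant sign on $X$ and constant sign on $Y$. Replacing $(s,t)$ by $(-s,-t)$ if necessary, assume $d>0$ on $X$.

Suppose $d>0$ on $Y$. Then $\{d<0\}=\{s=-1,\ t=1\}$. Any outside neighbour of this set in $\tilde G$ lies in $X\cup Y$, which (4) forbids. As $\tilde G$ is connected, the set is empty. Hence $f\ge g$, and so $s\ge t$ by (3).

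Suppose $d<0$ on $Y$. Then $X\cap Y=\emptyset$, $t=-1$ on $X$, and $s=-1$ on $Y$. So $\{s=t=1\}$ has no outside neighbour and is empty. Hence $s\le-t$. ∎

Equality holds trivially when $s\le t$. For distinct tight $s,t$ we therefore have
$$s\le t\ \Longrightarrow\ f_s\le f_t,\text{ strictly on }X(s)\cup X(t).\tag{5}$$

**Definition.** Let $\mathcal N^k$ be the set of separations that have least conductance in some bottleneck of $\tilde G$ of order at most $k$.

**Proposition 4.** *The set $\mathcal N^k$ is nested, is invariant under automorphisms of $\tilde G$, and meets every bottleneck of order at most $k$.*

*Proof.* Invariance is clear. By Lemma 1(a), the tight separations of a given order form finitely many $\Gamma$-orbits. So $\kappa$ attains its minimum on every bottleneck.

Put $\|s\|=(|s|,\kappa(s))$, and order $\mathbb R^2$ lexicographically. Suppose that $s,t$ have least conductance in bottlenecks $\beta,\beta'$ and are not nested. Assume $\|s\|\ge\|t\|$.

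Arrange the four corners $\varepsilon s\wedge\delta t$ in a square, with rows indexed by $\varepsilon=\pm1$ and columns by $\delta=\pm1$. By (1) and Lemma 3, diagonally opposite corners $c,c'$ satisfy
$$\|c\|+\|c'\|<\|s\|+\|t\|.\tag{6}$$

The triple $(-\varepsilon s,\ \varepsilon s\wedge t,\ \varepsilon s\wedge(-t))$ is a tri-star. So each row contains a corner of order greater than $|s|$ or a member of $\beta$. In either case it contains a corner $c$ with $\|c\|\ge\|s\|$. Similarly, each column contains a corner $c$ with $\|c\|\ge\|t\|$.

By (6), the corners chosen from the two rows are not opposite, so they form a column. The corner chosen from the other column is opposite to one of them. This contradicts (6). ∎

Let $\mathcal T^k$ be the tree-decomposition of $\tilde G$ given by $\mathcal N^k$ and (T2). We define $\mathcal L_r^k(G)$ to be its folding.

## 5. Lifting

In Sections 5–7 we assume $kh<\Delta$.

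Since $2h<\Delta$, the map $p$ is also a covering $\tilde G^h\to G^h$. Call $\hat Y\subseteq V$ *isolated* if it has distance greater than $h$ from $\gamma\hat Y$ for every $\gamma\in\Gamma\setminus\{1\}$. In that case, with $Y=p(\hat Y)$, the map $p$ induces an isomorphism $\tilde G^h[\hat Y]\to G^h[Y]$ and a bijection $\partial\hat Y\to\partial Y$.

The bijection preserves $\approx$ in both directions. Indeed, a closed walk of length at most $r$ starting in $Y$ lifts to a closed walk starting in $\hat Y$. The lift stays within distance $h$ of $\hat Y$, so it visits $\hat Y$ exactly when the original walk visits $Y$.

A set of diameter at most $(k-1)h$ is isolated, since otherwise some $\gamma\ne1$ would move a vertex by at most $kh$. Hence **tight separators of order at most $k$, and supports of reduced $j$-tri-stars with $j\le k$, are isolated.**

We also need a test inside $G$ that guarantees that a set lifts. Call $Y\subseteq V(G)$ *$j$-sound* if one of the following holds:

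- $J=G^h[Y]$ is connected and $\pi_1^j(J)=\pi_1(J)$;
- $|Y|=3$ and $Y$ lies on a closed walk of length at most $r$.

Every $h$-connected set of at most $j$ vertices is $j$-sound.

**Lemma 5.** *Let $j\le k$.*

(a) *A $j$-sound set is the projection of an isolated $h$-connected set, which is unique up to $\Gamma$.*

(b) *The support of a reduced $j$-tri-star projects to a $j$-sound set.*

(c) *For $|Y|\le3j/2$, one can test $j$-soundness in time $n^{O(j)}$.*

*Proof.* (a) Cycles of length at most $j$ in $G^h$ lift to cycles, because $jh<\Delta$. In the second case of the definition, $J=G^h[Y]$ is a triangle, and it lifts to a triangle because $r<\Delta$. In both cases, each component of $\tilde G^h[p^{-1}(Y)]$ maps isomorphically onto $J$. Their vertex sets are exactly the required sets, and $\Gamma$ permutes them transitively.

(b) If $Q=\emptyset$, then $W=X_1$ and we are done. Otherwise $j\ge2$ by (2).

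Suppose $j=2$. Then $X_{12}=\{x\}$, $X_{13}=\{y\}$, $Q=\{q\}$ and $Z=\emptyset$. Apply Lemma 1(b) to $X_1$ and a tight component $K$ on which $s_1=-1$. It gives an $x$–$y$ walk through $K$ that extends to a closed walk of length at most $r$. If this walk avoided $q$, its interior would lie in $U_2$ or in $U_3$. This is impossible, as $y\notin X_2$ and $x\notin X_3$. So $W$ lies on the closed walk.

Suppose $j\ge3$. Put $J=\tilde G^h[W]\cong G^h[p(W)]$ and $\Lambda=\pi_1(J)/\pi_1^j(J)$. Fix a rooted spanning tree of $J$. Label each oriented edge $uv$ by the class $\alpha(u,v)\in\Lambda$ of its fundamental closed walk, and put $\alpha(u,u)=1$. The *value* of a walk is the product of its labels.

Closed walks inside a clique of $J$ have value $1$, since $j\ge3$. So do closed walks inside $J[X_i]$, since $|X_i|\le j$. Hence there are maps $\varphi_i\colon X_i\to\Lambda$ with
$$\alpha(u,v)=\varphi_i(u)^{-1}\varphi_i(v)\quad\text{for all edges $uv$ of }J[X_i].$$
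Extend $\varphi_i$ by $1$ on $U_i$. Every oriented edge $uv$ of $\tilde G$ lies in some $U_i\cup X_i$; label it $\varphi_i(u)^{-1}\varphi_i(v)$. If several $i$ are possible, then $u,v\in W$, and each choice gives $\alpha(u,v)$.

Every $W$-walk lies in a single set $U_i\cup X_i$. Consider a walk in $\tilde G$ with both ends in $W$ whose successive visits $w_0,\dots,w_m$ to $W$ are pairwise at distance at most $h$. Its value is
$$\alpha(w_0,w_1)\cdots\alpha(w_{m-1},w_m)=\alpha(w_0,w_m).$$
So short cycles meeting $W$ have value $1$. Those avoiding $W$ have only trivial labels. Since $\pi_1^r(\tilde G)=\pi_1(\tilde G)$, every closed walk in $\tilde G$ has value $1$.

The displayed formula also shows that each edge of $J$ has the same value as a shortest path in $\tilde G$ between its ends. Therefore every closed walk in $J$ has value $1$, and $\Lambda=1$.

(c) The second case of the definition is tested by adding three distances. For the first, let $J=G^h[Y]$ be connected. We claim that $\Lambda=\pi_1(J)/\pi_1^j(J)$ is cyclic.

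We may assume that $J$ has a cycle $C$ longer than $j$. Choose $e_0\in E(C)$ and a spanning tree $S\supseteq C-e_0$. Let $e$ be any other edge outside $S$. The graph $S+e_0+e$ has $|Y|+1$ edges. It contains either two edge-disjoint cycles, or three cycles that together use each edge at most twice. One of these has length at most
$$\left\lfloor\tfrac23(|Y|+1)\right\rfloor\le j.$$
This cycle is not $C$, so it contains $e$. It expresses the generator given by $e$ as a power of the generator given by $e_0$. This proves the claim.

Thus $\Lambda=1$ if and only if the cycles of length at most $j$ generate $H_1(J;\mathbb Z)$. There are $n^{O(j)}$ such cycles, and integer linear algebra decides this in time polynomial in their number and $n$. ∎

## 6. Proof of Theorem A(i)–(iii)

We first recall the local notions of [JKK].

The *local components* at a vertex set $X$ are the equivalence classes on $\partial X$ generated by relating the first and last edges of each $X$-walk contained in a short cycle. A local component is *tight* if it has an edge at every vertex of $X$.

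An *$r$-local separation* $(E,X,F)$ consists of a nonempty set $X$ and a partition $\partial X=E\sqcup F$ that splits no local component. Its order is $|X|$. It is *tight* if both $E$ and $F$ contain a tight local component.

A *local tri-star* consists of three local separations $(E_i,X_i,F_i)$ such that:

- the $X_i$ cover their union $W$ at least twice;
- the $E_i$ partition $\partial W$ and split no local component at $W$.

It is *relevant* if its first member is tight and the following holds for all $q\in W\setminus X_1$ and $i\in\{2,3\}$. Either $q$ has a neighbour in $X_{1i}$, or $E_i$ contains a local component at $W$ with edges at both $q$ and $X_1$.

An *$r$-local $j$-bottleneck* is a nonempty set of tight local separations of order $j$, closed under exchanging sides, that respects all relevant local tri-stars whose members have order at most $j$.

A separation $s$ of $\tilde G$ with $X(s)\neq\emptyset$ induces a local separation $s_r$, by sorting $\partial X(s)$ according to sign. We use the following facts.

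> **(L1)** In a tight local separator, any two vertices are linked by a sequence of its vertices in which consecutive ones are adjacent or lie on a common short cycle [JKK, Lemma 4.2]. In particular, it is $h$-connected.
>
> **(L2)** In $\tilde G$, the map $s\mapsto s_r$ is a bijection from tight separations to tight local separations. It takes relevant tri-stars to relevant local tri-stars [JKK, Correspondences 4.8 and 7.3].
>
> **(L3)** If $\hat Y$ is isolated, the bijection $\partial\hat Y\to\partial p(\hat Y)$ matches up the local components [JKK, Lift 4.16]. (Isolated sets are "$r$-locally closed lifts" in the terminology used there.)

When $X(s)$ is isolated, write $p(s)$ for the projection of $s_r$. By these facts and Lemma 5(a), $s\mapsto p(s)$ induces a bijection from the $\Gamma$-orbits of tight separations of order at most $k$ to the tight local separations of $G$ of order at most $k$. We use it to identify the edges of the decomposition graph with local separations.

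**(i).** Let $b$ be an $r$-local $j$-bottleneck with $j\le k$. Let $\beta$ be the set of tight separations $s$ of order $j$ with $p(s)\in b$. This set is nonempty.

Consider a reduced $j$-tri-star with $s_1\in\beta$. If $X_2=\emptyset$, then $s_3=-s_1\in\beta$, and similarly if $X_3=\emptyset$. Otherwise we use that $W$ and its subsets are isolated. By (L2) and (L3), the tri-star projects to a relevant local tri-star of $G$. So $p(s_i)\in b$ for some $i\in\{2,3\}$. Then $(s_i)_r$ is tight, hence so is $s_i$, and $s_i\in\beta$.

By Lemma 2, $\beta$ is a bottleneck. It meets $\mathcal N^k$, so $b$ contains an edge of the decomposition graph.

Every automorphism of $G$ preserves short cycles. It therefore lifts to $\tilde G$, uniquely up to $\Gamma$. The lifts normalise $\Gamma$ and act on $\mathcal T^k$. So $\operatorname{Aut}(G)$ acts on the folding.

**(ii).** This follows from Proposition 4, (T1) and (T2).

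**(iii).** We have $\mathcal N^\ell\subseteq\mathcal N^k$. So $\mathcal T^\ell$ arises from $\mathcal T^k$ by contracting a $\Gamma$-invariant set of edges and taking unions of parts. This operation commutes with folding, which gives refinement in the sense of [JKK]. ∎

## 7. Proof of Theorem A(iv)

All objects below are stored up to the action of $\Gamma$, through their projections to $G$. Steps 1–4 are performed for each $j\le\min(k,n)$. A single separator may carry exponentially many separations, so we do not list them.

### Step 1: separators and conductances

Let $Y\subseteq V(G)$ be $j$-sound, with isolated lift $\hat Y$. For edges $xu,yv\in\partial Y$ with $x,y\in Y$, we have
$$xu\approx yv\iff 2+\operatorname{dist}_{G-Y}(u,v)+\operatorname{dist}_G(x,y)\le r .$$
By Lemma 1(b), we can therefore compute the components $K$ of $\tilde G-\hat Y$, each represented by the projection of $E(K,\hat Y)$. Doing this for all $h$-connected sets of size $j$ finds all tight separators of order $j$.

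Let $X\subseteq V$ be such a separator, and let $\mathcal C(X)$ be the set of components of $\tilde G-X$. For $S\subseteq\mathcal C(X)$, let $s_S$ be the separation with separator $X$ that is positive exactly on the members of $S$.

An edge $uv$ of $\tilde G^h$ can contribute to $\kappa(s_S)$ only if
$$\operatorname{dist}(u,x)+\operatorname{dist}(x,v)\le h\quad\text{for some }x\in X.$$
These edges project onto the edges of $G^h$ satisfying the same condition for $p(X)$. They do so injectively: if one edge satisfies the condition for both $X$ and $\gamma X$, then $\operatorname{dist}(X,\gamma X)\le h$, so $\gamma=1$.

To locate $u$, follow a shortest path in $G$ from $p(x)$ to $p(u)$. By isolation, either $p(u)\in p(X)$ and $u\in X$, or the last edge of the path leaving $p(X)$ identifies the component containing $u$. Hence $f_{s_S}$ and $\kappa(s_S)$ can be computed exactly by solving a rational linear system.

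If we prescribe a real value on each component, the minimum energy is a quadratic form in these values. It is unchanged by adding a constant to all of them. Consequently there are symmetric weights $c$ with
$$\kappa(s_S)=\sum_{K\in S,\ K'\notin S}c(K,K').$$
They satisfy $2c(K,K')=\kappa(s_{\{K\}})+\kappa(s_{\{K'\}})-\kappa(s_{\{K,K'\}})$, so they are computable, and they are nonnegative by Lemma 3.

Let $\lambda(K,K')$ be the weight of a minimum $K$–$K'$ cut in this weighted graph on $\mathcal C(X)$. Given $\theta$, call $K,K'$ *$\theta$-equivalent* if $K=K'$ or $\lambda(K,K')\ge\theta$. This is an equivalence relation.

### Step 2: a list of tri-stars

Enumerate all triples of $h$-connected subsets of $V(G)$ such that:

- the first has size $j$, and the others have size at most $j$;
- they cover their union at least twice;
- their union is larger than the first set and is $j$-sound.

The union has at most $3j/2$ vertices, so Lemma 5(c) applies. Lift it to an isolated set $W$, with corresponding subsets $X_1,X_2,X_3$. If possible, assign each component $K$ of $\tilde G-W$ to one $U_i$ with $N(K)\subseteq X_i$, choosing arbitrarily. List the resulting tri-star if $s_1$ is tight.

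The choices do not matter. By (2), all three sets $X_{ab}$ are nonempty. A component that can be assigned to both $U_a$ and $U_b$ is therefore a non-tight component of both $\tilde G-X_a$ and $\tilde G-X_b$.

By Lemma 5(b), every reduced $j$-tri-star with $Q\neq\emptyset$ thus agrees with a translate of a listed one, except for the signs of non-tight components.

### Step 3: the largest bottleneck above a threshold

Let $\beta_\theta$ be the union of all $j$-bottlenecks whose members all have conductance at least $\theta$. It is $\Gamma$-invariant and respects all $j$-tri-stars. A separation $s$ of order $j$ lies in $\mathcal N^k$ if and only if $s\in\beta_{\kappa(s)}$.

We compute $\beta_\theta$ by marking members of the sets $\mathcal C(X)$, where $X$ ranges over the tight separators of order $j$. At any time, let $\beta$ be the set of all $s_S$ that take opposite signs on two unmarked $\theta$-equivalent components.

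1. Initially mark all non-tight components.
2. If a listed tri-star has $s_2,s_3\notin\beta$, mark all members of $\mathcal C(X_1)$ on which $s_1=-1$. Repeat until no new mark is made.

**Lemma 6.** *At termination, $\beta=\beta_\theta$.*

*Proof.* For each $X$, put $\mathcal D_X=\{S\subseteq\mathcal C(X):s_S\notin\beta_\theta\}$. This family contains $\emptyset$ and is closed under complements. It is closed under disjoint unions, because $(-s_{S\cup S'},s_S,s_{S'})$ is a tri-star for disjoint $S,S'$. It is therefore closed under differences $S\setminus S'$ with $S'\subseteq S$.

It contains every $S$ with $\kappa(s_S)<\theta$. It follows that it contains every $\theta$-equivalence class. To see this, take a Gomory–Hu tree [GH] on $\mathcal C(X)$. Each edge of this tree has the weight of its fundamental cut, and $\lambda(K,K')$ is the least weight on the $K$–$K'$ path. The classes are the components left after deleting the edges of weight less than $\theta$. So the complement of a class is a disjoint union of sides of cuts of weight less than $\theta$.

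We maintain the invariant
$$\{K\}\in\mathcal D_X\quad\text{for every }X\text{ and every marked }K\in\mathcal C(X).\tag{7}$$
It implies $\beta_\theta\subseteq\beta$. Indeed, if $s_S\notin\beta$, then $S$ is a disjoint union of marked singletons and of sets obtained from a class by removing its marked members. Hence $S\in\mathcal D_X$.

Initially (7) holds, since $s_{\{K\}}$ is not tight when $K$ is not tight. Consider a marking step. We have $s_2,s_3\notin\beta_\theta$, so $s_1\notin\beta_\theta$. Thus the set $S$ of negative components of $s_1$ lies in $\mathcal D_{X_1}$. Let $K\in S$ be tight. If it is the only tight member of $S$, removing the others gives $\{K\}\in\mathcal D_{X_1}$.

Otherwise let $K'\in S$ be another tight member. It meets $Q$. For if not, it lies in $U_2$ or $U_3$, so $X_1\subseteq X_2$ or $X_1\subseteq X_3$, whereas $X_{12}$ and $X_{13}$ are nonempty.

Now move all vertices of the members of $S\setminus\{K\}$ into $U_1$. This gives a tri-star with first member $-s_{\{K\}}$. Its other two separators have lost the vertices of $Q\cap K'$, so they have size less than $j$. Hence $s_{\{K\}}$ lies in no bottleneck. This proves (7).

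It remains to show $\beta\subseteq\beta_\theta$ at termination. The members of $\beta$ are tight and have conductance at least $\theta$. By Lemma 2, it suffices to show that $\beta$ respects every reduced $j$-tri-star.

If $Q\ne\emptyset$, this follows from Step 2. The set $\beta$ respects the listed tri-stars at termination, and membership in $\beta$ ignores the signs of non-tight components.

If $Q=\emptyset$ and $s_1\in\beta$, take unmarked $\theta$-equivalent components $K\subseteq U_1$ and $K'\subseteq U_i$ with $i\in\{2,3\}$. As $K'$ is tight, $X_i=X_1$. The same two components then show that $s_i\in\beta$. ∎

### Step 4: listing $\mathcal N^k$

By Lemma 6, $s_S\in\mathcal N^k$ if and only if $S$ is a minimum $K$–$K'$ cut for two components $K,K'$ that remain unmarked in the run with $\theta=\lambda(K,K')$. There are $n^{O(j)}$ such thresholds, and each run takes time $n^{O(j)}$.

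For such a pair, the minimum cuts are nested by Proposition 4. Their sides containing $K$ therefore form a chain, which has at most $|\mathcal C(X)|\le jn$ members. We list them by fixing the sides of the components one at a time. A minimum-cut computation discards each partial choice that does not extend to a minimum $K$–$K'$ cut.

### Step 5: assembling the decomposition

Let $T$ be the tree of $\mathcal T^k$. For $v\in V$, the nodes whose bags contain $v$ form a subtree $T_v$. Its oriented edges are the members of
$$\mathcal N_v=\{s\in\mathcal N^k:v\in X(s)\}.$$
These correspond bijectively to the local separations from Step 4 whose separator contains $p(v)$.

For $s,t\in\mathcal N_v$, we claim that
$$s\le t\iff f_s\le f_t\text{ at $v$ and at all its neighbours in }\tilde G.$$
The forward implication is (5). Conversely, assume the right side and $s\ne t$.

- By (5) at $v$, we do not have $s\ge t$.
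- Some neighbour of $v$ has $s=1$, and hence $t=1$. This excludes $s\le-t$.
- Some neighbour of $v$ has $t=-1$, and hence $s=-1$. This excludes $s\ge-t$.

Since $s,t$ are nested, $s\le t$. We can therefore compute the order on $\mathcal N_v$, and with it the finite tree $T_v$.

A *flag* is a pair $(v,z)$ with $z\in V(T_v)$. The $\Gamma$-orbits of flags are represented by the nodes of the trees $T_v$, with one $v$ chosen from each fibre. Link the flags $(u,z)$ and $(v,z)$ if

1. $z$ is an end of an edge in $\mathcal N_u\cap\mathcal N_v$, or
2. $uv$ is an edge of $\tilde G$.

Any two flags with the same node $z$ are joined by a chain of links. Indeed, whenever a path leaves the bag $V_z$ and first returns, it does both through the separator of a single edge at $z$. So the nodes of $T/\Gamma$ are exactly the classes of flag orbits generated by links.

Links of the first kind are read off from the computed separations. For the second kind, let $uv$ be an edge. By isolation, the edges of the nonempty subtree $T_u\cap T_v$ correspond to the computed local separations whose separator contains both $p(u)$ and $p(v)$. If there are any, their ends are all the nodes of $T_u\cap T_v$. Otherwise $T_u\cap T_v$ is a single node. In $T_u$ it is the node lying on the side $s(v)$ of every edge $s$, and it is found symmetrically in $T_v$.

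This determines the nodes of $T/\Gamma$ and the ends of its edges. It also determines the parts: $p(v)$ belongs to the parts of the nodes of $T_v$, and the edge $p(uv)$ belongs to those of $T_u\cap T_v$. Every step takes time $n^{O(k)}$. ∎

## 8. Sharpness

Fix $r,k$ with $L:=kh>r$. Then $k\ge3$. Write $\Gamma_r(F)=\pi_1(F)/\pi_1^r(F)$.

### A gadget

Let $P$ be a finite connected graph with an induced cycle $C=(a_i)_{i\in\mathbb Z_L}$. Construct $G(P)$ as follows.

1. Add a new cycle $(b_i)_{i\in\mathbb Z_L}$.
2. For each multiple $i$ of $h$, add a vertex $x_i$ adjacent to $a_{i-1},a_i,a_{i+1},b_{i-1},b_i,b_{i+1}$. If $h=1$, also add the edges $x_ix_{i+1}$. Let $X$ be the set of these $k$ vertices.
3. Replace each vertex outside $X$ by a clique of $3k+1$ copies, one of which is the original. Copies of adjacent vertices are adjacent.

Deleting at most $k$ vertices leaves each of the two components of $G(P)-X$ connected, and leaves each remaining $x_i$ adjacent to both. So $G(P)$ has exactly one separation $\sigma$ of order at most $k$ that takes both signs, up to reversal. Its separator is $X$.

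A clique of size $3k+1$ defines a tangle of order $k+1$, because three small sides contain at most $3k$ of its vertices. Two such cliques on opposite sides of $X$ give tangles distinguished by $\sigma$. Hence
$$\text{every tangle tree-decomposition of $G(P)$ of scope $k$ induces }\sigma.\tag{8}$$

Define $\rho\colon G(P)\to P$ by sending copies to their originals and then sending $b_i,x_i$ to $a_i$. It fixes $P$ and maps each edge to an edge or a vertex.

**Lemma 7.** *The map $\rho$ induces an isomorphism $\Gamma_r(G(P))\to\Gamma_r(P)$, and $\Delta_r(G(P))=\Delta_r(P)$.*

*Proof.* The map $\rho$ sends short cycles to closed walks of length at most $r$. So it induces a homomorphism, which is a left inverse of the one induced by inclusion. We show that every closed walk can be moved into $P$ across short cycles.

Using triangles, first replace copies by originals. Again using triangles, eliminate the edges $x_ix_{i\pm1}$, $x_ia_{i\pm1}$ and $x_ib_{i\pm1}$. Outside $P$, there remain the $b$-cycle and the rungs $a_ix_ib_i$.

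Consider the cycle formed by two consecutive rungs and the two arcs of length $h$ between them. If $h=1$, it is triangulated. If $h\ge2$, cutting off four triangles leaves a cycle of length $2h\le r$. So each $b$-arc can be replaced by two rungs and an $a$-arc. The excursions along rungs then cancel.

This proves the isomorphism. The displacement is the least length of a closed walk that is nontrivial in $\Gamma_r$. Since neither $\rho$ nor the inclusion increases lengths, the displacements agree. ∎

Put $R=G(C)$, which is a subgraph of every $G(P)$. Let $R_\infty$ be its infinite cyclic cover, given by the same construction with indices in $\mathbb Z$. It stays connected after deleting any finite set of vertices $x_i$, and also after deleting any $k$ vertices.

### Proof of Theorem B(a)

By Lemma 7, $\Delta_r(R)=L$ and $R_r=R_\infty$. This cover has no tight separation of order at most $k$. So a decomposition satisfying (ii) has no edges. It remains to exhibit an $r$-local $k$-bottleneck in $R$, since (i) then requires an edge.

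Let $W\supseteq X$ with $|W|\le2k$, and let $K$ be a component of $R-X$. All edges from $X$ to $K-W$ lie in one local component at $W$. At a single $x_i$, this is witnessed by triangles. Between $x_i$ and $x_{i+h}$, it is witnessed by a triangle if $h=1$, and by the $2h$-cycle above if $h\ge2$. In each case we choose copies outside $W$.

Taking $W=X$ shows that the local separation induced by $\sigma$ is tight. Consider a local tri-star with members of order at most $k$ whose first member $(E_1,X,F_1)$ is this separation, in either orientation. Let $W$ be its support, and let $K$ be the component with $F_1=E(K,X)$. The local component just described is not in $E_1$, so it lies in $E_2$, say. Then $X\subseteq X_2$. Therefore $X_2=X=W$ and $E_2=F_1$.

Thus the second member is the reverse of the first. So this local separation and its reverse form an $r$-local $k$-bottleneck. ∎

### Proof of Theorem B(b)

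We use two classical results; see [M, §§2–3].

- **Novikov–Boone.** Some finitely presented group $B$ has unsolvable word problem.
- **Adian–Rabin construction.** From a finite presentation of a group $A$ and a word $w$, one can compute a finite presentation of a group $A_w$ whose generators include those of $A$. If $w=1$ in $A$, then $A_w$ is trivial. Otherwise the natural map $A\to A_w$ is injective.

Apply the construction to $A=B*\langle c\rangle$ and words $w$ in the generators of $B$. We obtain a computable family of finitely presented groups $\Pi$, each with a distinguished generator $c$. Either $\Pi=1$ or $c$ has infinite order, and no algorithm decides which.

**Lemma 8.** *From such a presentation one can compute a finite connected graph $P$ with $\Gamma_r(P)\cong\Pi$ and $\Delta_r(P)\ge L$, in which $c$ is represented up to conjugacy by an induced cycle $C$ of length $L$.*

*Proof.* Triangulate the presentation complex. Then subdivide every edge into $3L$ edges and every triangle into $(3L)^2$ triangles. Call the result $\Sigma$.

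Every point has an original barycentric coordinate of at least $1/3$, and a step along an edge changes it by at most $1/(3L)$. So every closed walk of length less than $L$ lies in the open star of an original vertex, and is null-homotopic.

The generator $c$ is now a cycle $C_0$ of some length $M\ge L$. Add new cycles $C_1,\dots,C_L$ of length $M$ and a new cycle $C=C_{L+1}$ of length $L$. Between consecutive cycles $(u_i)$ and $(v_i)$, insert the triangles
$$u_iu_{i+1}v_{\psi(i+1)},\qquad\text{and}\qquad u_iv_{\psi(i)}v_{\psi(i+1)}\ \text{ if }\psi(i)\ne\psi(i+1).$$
Here $\psi$ is the identity, except in the last layer, where $\psi(i)=\lfloor iL/M\rfloor$. This attaches a cylinder along $C_0$ and does not change the fundamental group. Let $P$ be the $1$-skeleton.

Consider a closed walk of length less than $L$. If it avoids $C$, it can be pushed back into $\Sigma$ without getting longer. If it meets $C$, it lies in the cylinder, and the maps $\psi$ push it into $C$ without making it longer. It then has winding number zero. In both cases it is null-homotopic.

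All $2$-cells are triangles, and $3\le r<L$. So the null-homotopic closed walks are exactly those in $\pi_1^r(P)$. Both assertions follow. ∎

Let $G=G(P)$. By Lemma 7, $\Gamma_r(G)\cong\Pi$ and $\Delta_r(G)\ge L$. Let $\mathcal H$ be any $(r,k)$-folding of $G$. We claim that
$$\Pi=1\iff\mathcal H\text{ is a tree-decomposition with an edge inducing }\sigma.\tag{9}$$
The right side can be checked from $\mathcal H$, so (9) proves (b).

If $\Pi=1$, then $G_r=G$, and the right side holds by (8).

Otherwise $c$ has infinite order, so $G_r$ contains a copy of $R_\infty$ over $R$. Suppose that $\mathcal H$ is a tree-decomposition with an edge $e$ inducing $\sigma$. Let $T$ be the tree from which it was folded. Choose lifts $\hat a,\hat b\in R_\infty$ of $a_0,b_0$, and nodes of $T$ whose bags contain them.

These two nodes project to different sides of $e$. So the path between them in $T$ has an edge over $e$. The separator of that edge projects into both bags at $e$, and is therefore a finite subset of $p^{-1}(X)$. It separates $\hat a$ from $\hat b$. But $R_\infty$ stays connected after such a set is deleted. This contradiction proves (9). ∎

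### Proof of Corollary C

For $r\ge3$, we have $kh\le r$ exactly when $k\le2$ or $(r,k)=(3,3)$. In these cases Theorem A applies to every graph, since $\Delta_r(G)>r$. In all other cases Theorem B(b) applies.

The decomposition $\mathcal D_r(G)$ is an $(r,k)$-folding for every $k$, so it is not computable. Finally, the graphs in the proof of Theorem B(b) have $\Delta_r(G)=\infty$ exactly when $\Pi=1$. So $\Delta_r$ is not computable. ∎
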